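\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\left( #1 \right)}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\title[A Short Proof for Exponential Weights]{A Short Proof of the
  Exponential Weight Estimates for Schr\"{o}dinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"{o}dinger operator; Agmon distance; weights; Riesz transforms}
\subjclass[2020]{42B20, 42B25, 35J10}

\begin{document}

\begin{abstract}
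Let $d \geq 3$ and let $L_V = -\Delta + V$, where $V$ is a reverse
H\"{o}lder potential of order $d/2$. J.~Bailey proved that the Riesz
transforms of $L_V$, their adjoints and the Riesz potentials satisfy
weighted estimates for classes $S^V_{p,c}$ that are defined through the
Agmon distance and admit exponential growth and decay. We give a short
proof of the whole of this theorem. It assumes no estimate for the
fundamental solution of $L_V$ and no theory of local weights. A stopping
time argument gives the decay of the heat kernel, and one application of
Duhamel's formula then controls the Riesz transforms at all distances.
The same proof shows that the heat maximal operator is bounded on
$L^p(w)$ for $w \in S^V_{p,c}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

The Muckenhoupt condition $A_p$ governs the weighted behaviour of the
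operators built from the Laplacian. When a non-negative potential is
added, the kernels of these operators decay faster and more weights
become admissible. This article gives a short account of that phenomenon
for reverse H\"{o}lder potentials.

Let $d \geq 3$ and let $V \in L^1_{loc}(\R^d)$ be non-negative and not
almost everywhere zero. We write $V \in RH_q$ if
$$
\br{\frac{1}{\abs{B}} \int_B V^q}^{\frac{1}{q}} \leq \frac{C}{\abs{B}} \int_B V
$$
for every Euclidean ball $B$, and $[V]_{RH_q}$ for the best constant. The
operator $L_V := -\Delta + V$ is defined by its quadratic form, and the
objects of study are
$$
R_V := \nabla L_V^{-\frac{1}{2}}, \quad R_V^* := L_V^{-\frac{1}{2}} \nabla,
\quad I_V^{\alpha} := L_V^{-\frac{\alpha}{2}}, \quad
T_V^* f := \sup_{t > 0} e^{-t L_V} \abs{f}.
$$
The subscript $0$ indicates their classical versions. For
$V \in RH_{d/2}$, the critical radius of Z.~Shen \cite{Shen95} and the
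associated Agmon distance are
$$
\rho(x) := \sup \Big\{ R > 0 : R^{2-d} \int_{B(x,R)} V \leq 1 \Big\},
\qquad
d_V(x,y) := \inf_{\gamma} \int_0^1 \frac{\abs{\gamma'(t)}}{\rho(\gamma(t))} \, dt,
$$
where $\gamma$ runs over the absolutely continuous curves from $x$ to $y$.
Open balls for $d_V$ are denoted by $B_V(x,R)$.

B.~Bongioanni, E.~Harboure and O.~Salinas \cite{BHS} obtained weighted
estimates for these operators under a Muckenhoupt condition that may
deteriorate polynomially above the critical scale. J.~Bailey
\cite{Bailey} showed that the deterioration can be exponential.

\begin{deff}[\cite{Bailey}]
\label{def:S}
For $1 < p < \infty$ and $c > 0$, a weight $w$ belongs to $S^V_{p,c}$ if
there is a constant $C$ such that every Agmon ball $B = B_V(x,R)$ satisfies
$$
\br{\int_B w}^{\frac{1}{p}} \br{\int_B w^{-\frac{1}{p-1}}}^{\frac{p-1}{p}}
\leq C e^{cR} \abs{B}.
$$
\end{deff}

Our purpose is to give a simpler proof of his main result.

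\begin{thm}[{\cite[Thm.~1.1]{Bailey}}]
\label{thm:Riesz}
Let $V \in RH_q$ with $q > \frac{d}{2}$. There is a constant $c > 0$,
depending only on $d$ and $[V]_{RH_{d/2}}$, with the following properties.
\begin{enumerate}[(i)]
\item If $q \geq d$, $1 < p < \infty$ and $w \in S^V_{p,c}$, then $R_V$
  and $R_V^*$ are bounded on $L^p(w)$.
\item Let $q < d$ and $\frac{1}{s} = \frac{1}{q} - \frac{1}{d}$. If
  $s' < p < \infty$ and $w \in S^V_{p/s',c}$, then $R_V^*$ is bounded on
  $L^p(w)$. If $1 < p < s$ and $w^{-\frac{1}{p-1}} \in S^V_{p'/s',c}$,
  then $R_V$ is bounded on $L^p(w)$.
\item Let $0 < \alpha \leq 2$, $1 < p < \frac{d}{\alpha}$ and
  $\frac{1}{\nu} = \frac{1}{p} - \frac{\alpha}{d}$. If
  $w^{\nu/p} \in S^V_{1 + \nu/p',c}$, then $I_V^{\alpha}$ is bounded from
  $L^p(w)$ to $L^{\nu}(w^{\nu/p})$.
\end{enumerate}
\end{thm}

The proof in \cite{Bailey} splits each operator into a global and a local
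part. The global part rests on Shen's exponential bounds for the
fundamental solution and its gradient \cite{Shen99}. The local part rests
on his estimate for the difference between the kernels of $R_V$ and $R_0$,
and on the theory of local weights from \cite{BHS}. More recently,
E.~Dalmasso, G.~R.~Lezama and M.~Toschi \cite{DLT} treated Euclidean
variants of $S^V_{p,c}$ by extrapolation from a weighted $BMO$ estimate,
starting from size and smoothness bounds for the kernel. Constant
potentials with local matrix weights are considered in \cite{HYYZ}.

None of these results is used here. We assume only the classical facts
listed in Section \ref{sec:Critical}, and the argument has three steps.

\begin{enumerate}[(1)]
\item Brownian motion killed at rate $V$ has a fixed chance of dying
  whenever it crosses a critical ball. This gives the heat kernel a factor
  $e^{-\varepsilon d_V(x,y)}$ (Proposition \ref{prop:Heat}).
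\item Duhamel's formula, applied after a spatial cut-off, compares
  $R_V^* g$ with $R_0^* g$ for $g$ supported in a cube of critical size.
  The result is a single pointwise inequality, valid both near the cube
  and far from it (Proposition \ref{prop:Comparison}). Only the Gaussian
  is differentiated, so no regularity theory for $L_V$ is needed.
\item One application of Schur's test sums over the cubes, for all of the
  operators at once (Proposition \ref{prop:Transfer}).
\end{enumerate}

Since the first step concerns the heat kernel, the heat maximal operator
is covered at no extra cost.

\begin{thm}
\label{thm:Heat}
Let $V \in RH_{d/2}$. There is a constant $c > 0$, depending only on $d$
and $[V]_{RH_{d/2}}$, such that $T_V^*$ is bounded on $L^p(w)$ whenever
$1 < p < \infty$ and $w \in S^V_{p,c}$.
\end{thm}

This is the first inclusion for $T_V^*$ in \cite[Conj.~1.1]{Bailey}, and
it contains \cite[Thm.~1.2]{Bailey}; see Remark \ref{rmk:H}. We do not
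address the converse inclusions, or the extensions in \cite{Bailey} to
measure potentials, variable coefficients and magnetic fields.

Several ingredients have earlier sources. The geometric estimates of
Section \ref{sec:Critical} are due to Shen \cite{Shen95,Shen99}, and we
include their proofs. Decompositions at the critical scale appear in
\cite{DZ}, and extending a weight by reflection is a device of
V.~Rychkov \cite{Rychkov}. Path integrals were used to prove Agmon-type
decay by R.~Carmona and B.~Simon \cite{Carmona,CS}; see also
\cite{Steinerberger}. Iterating exit times is a standard probabilistic
technique, and our truncation of $V$ is familiar from proofs of the
Fefferman--Phong inequality such as the one in \cite{AB}. L.~Wu and L.~Yan
\cite{WY} derived exponential heat kernel bounds in a parabolic distance
from \cite{Shen99}, so we claim no novelty for the estimate in step (1).
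The comparison of $R_V$ with $R_0$ goes back to \cite{Shen95}, and
J.~Dziuba\'{n}ski and M.~Preisner \cite{DP} carry it out with Duhamel's
formula in a Hardy space setting. The contribution of this article is the
direct route through these ideas, and in particular the inequality in
step (2).

\section{The Critical Radius and the Agmon Distance}
\label{sec:Critical}

From now on $V \in RH_{d/2}$. We write $A \lesssim B$ for $A \leq CB$, and
$A \simeq B$ when also $B \lesssim A$. In this section and in Section
\ref{subsec:Decay}, constants depend only on $d$ and $[V]_{RH_{d/2}}$,
unless a subscript indicates otherwise. Elsewhere they may also depend on
the exponents, on $[V]_{RH_q}$ and on the weight, but never on a cube or
a function. Cubes have sides parallel to the axes. A cube $Q$ has centre
$x_Q$ and side length $\ell_Q$, and $3Q$ is its concentric triple.

The following classical results will be used.

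\begin{enumerate}[(A)]
\item \emph{Gehring's lemma} (\cite{Gehring}, \cite[Ch.~V]{Stein}). If
  $V \in RH_q$ with $1 < q < \infty$, then $V \in RH_{\tilde{q}}$ for some
  $\tilde{q} > q$, and $V \, dx$ is doubling. The exponent $\tilde{q}$ and
  the constants depend only on $d$, $q$ and $[V]_{RH_q}$.

\item \emph{Muckenhoupt weights} (\cite{CF,MW}, \cite[Ch.~V]{Stein}). If
  $1 < p < \infty$ and $w \in A_p$, then $R_0^*$ and the
  Hardy--Littlewood operator $M$ are bounded on $L^p(w)$. If
  $0 < \alpha < d$, $1 < p < \frac{d}{\alpha}$,
  $\frac{1}{\nu} = \frac{1}{p} - \frac{\alpha}{d}$ and
  $w^{\nu/p} \in A_{1 + \nu/p'}$, then $I_0^{\alpha}$ is bounded from
  $L^p(w)$ to $L^{\nu}(w^{\nu/p})$. The norms are controlled by the
  Muckenhoupt constants. For $0 \leq a < d$, the weight $\abs{x}^{-a}$
  belongs to every $A_p$.

\item \emph{The Feynman--Kac formula} (\cite[\S 6]{Simon}). Let $X_t$ be
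  Brownian motion with generator $\Delta$, and let
  $h_t(x) = (4 \pi t)^{-d/2} e^{-\abs{x}^2/4t}$. The semigroup
  $e^{-tL_V}$ has a symmetric kernel $k_t$ with
  $0 \leq k_t(x,y) \leq h_t(x-y)$, and for bounded Borel $f$,
  $$
  \int k_t(x,y) f(y) \, dy = \E_x \Big[ e^{-\int_0^t V(X_{\sigma}) \, d\sigma} f(X_t) \Big].
  $$
\end{enumerate}

\begin{lem}
\label{lem:Geometry}
For all $x$ we have $0 < \rho(x) < \infty$ and
$\int_{B(x,\rho(x))} V = \rho(x)^{d-2}$. There is an $N > 1$ such that,
with $u = \abs{x-y}/\rho(x)$ and $D = d_V(x,y)$,
\begin{gather}
(1+u)^{1-N} \lesssim \frac{\rho(y)}{\rho(x)} \lesssim (1+u)^{1 - \frac{1}{N}},
\label{eqtn:Rho} \\
D \lesssim u (1+u)^{N-1}, \qquad u \lesssim D (1+D)^{N-1}.
\label{eqtn:Distance}
\end{gather}
In particular,
\begin{equation}
\label{eqtn:Volume}
\abs{B_V(x,R)} \lesssim (R \rho(x))^d (1+R)^{(N-1)d}.
\end{equation}
\end{lem}

\begin{proof}
Put $\psi(x,R) = R^{2-d} \int_{B(x,R)} V$. By (A), $V \in RH_{\tilde{q}}$
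for some $\tilde{q} > \frac{d}{2}$. With $a = 2 - d/\tilde{q} > 0$ and
some $b > a$, H\"{o}lder's inequality and doubling give
$$
(R/R')^a \lesssim \frac{\psi(x,R)}{\psi(x,R')} \lesssim (R/R')^b,
\qquad 0 < R' \leq R.
$$
As $\psi$ is continuous, $0 < \rho(x) < \infty$ and $\psi(x,\rho(x)) = 1$.
It also follows that $\rho$ is upper semicontinuous, hence Borel.

Take $R = \abs{x-y} + \rho(x) + \rho(y)$ and $N = b/a$. Doubling gives
$\psi(x,R) \simeq \psi(y,R)$, and so
$$
(R/\rho(x))^{\frac{1}{N}} \lesssim R/\rho(y) \lesssim (R/\rho(x))^N.
$$
If $\rho(y) > R/2$, the left inequality shows that $R \lesssim \rho(x)$.
Otherwise $R \leq 2(1+u)\rho(x)$. In both cases
$R \simeq (1+u)\rho(x)$, and \eqref{eqtn:Rho} follows.

Integrating along the segment from $x$ to $y$ gives the first part of
\eqref{eqtn:Distance}. Along an arbitrary curve from $x$ to $y$, the upper
bound in \eqref{eqtn:Rho} gives
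$$
\int_0^1 \frac{\abs{\gamma'(t)}}{\rho(\gamma(t))} \, dt
\gtrsim \int_0^u (1+\xi)^{\frac{1}{N} - 1} \, d\xi
= N \big( (1+u)^{\frac{1}{N}} - 1 \big).
$$
Hence $u \leq (1+CD)^N - 1$, which is the second part.
\end{proof}

Let $\cQ$ be the family of maximal dyadic cubes $Q$ with
$\ell_Q \leq \inf_Q \rho$. By \eqref{eqtn:Rho}, $\rho$ is locally bounded
above and below, so $\cQ$ is a partition of $\R^d$.

\begin{lem}
\label{lem:Cubes}
Let $Q \in \cQ$. For $x, y \in 3Q$ we have $\rho(x) \simeq \ell_Q$ and
$d_V(x,y) \lesssim \abs{x-y}/\ell_Q \lesssim 1$. For every $\eta > 0$,
\begin{equation}
\label{eqtn:Sum}
\sum_{P \in \cQ} e^{-\eta \, d_V(x_P,x_Q)} \lesssim_{\eta} 1.
\end{equation}
\end{lem}

\begin{proof}
Since $\rho(x_Q) \geq \ell_Q$, \eqref{eqtn:Rho} shows that
$\rho \simeq \rho(x_Q)$ on $3Q$. The dyadic parent of $Q$ lies in $3Q$
and contains a point where $\rho < 2\ell_Q$. Thus $\rho \simeq \ell_Q$ on
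$3Q$, and \eqref{eqtn:Distance} gives the bound on $d_V$.

Suppose that $d_V(x_P,x_Q) \leq n$ with $n \geq 1$. Then
$\ell_P \gtrsim n^{N(1-N)} \ell_Q$ by Lemma \ref{lem:Geometry}, and $P$
lies in $B_V(x_Q,Cn)$, which has measure $\lesssim n^{Nd} \abs{Q}$. There
are therefore $\lesssim n^{N^2 d}$ such cubes, and \eqref{eqtn:Sum} follows.
\end{proof}

\section{The Weight Classes}
\label{sec:Weights}

The next proposition is the only point in the proof at which Definition
\ref{def:S} is unpacked. It reduces a weighted estimate to unweighted
pointwise bounds for functions supported in one cube. Operators are
initially defined on bounded functions of compact support, and they
extend by density, or by monotone convergence when they are positive.

\begin{prop}
\label{prop:Transfer}
Let $1 \leq r < p \leq \nu < \infty$ and put
$$
\theta = \frac{1}{r} - \frac{1}{p} + \frac{1}{\nu} \in (0,1], \qquad \kappa = \nu\theta > 1.
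$$
Let $T_0$ be bounded from $L^p(w)$ to $L^{\nu}(w^{\nu/p})$ whenever
$w^{\nu/p} \in A_{\kappa}$, with norm controlled by the $A_{\kappa}$
constant. Let $T$ be sublinear and $\varepsilon > 0$. Suppose that for
all $Q \in \cQ$, all bounded $f$ vanishing outside $Q$ and almost all $x$,
\begin{equation}
\label{eqtn:Hypothesis}
\abs{Tf(x)} \lesssim
\begin{cases}
\abs{T_0 f(x)}, & x \in 3Q, \\
e^{-\varepsilon d_V(x,x_Q)} \abs{Q}^{-\theta} \norm{f}_r, & x \notin 3Q.
\end{cases}
\end{equation}
Then $T$ is bounded from $L^p(w)$ to $L^{\nu}(w^{\nu/p})$ whenever
$w^{\nu/p} \in S^V_{\kappa,c}$ and $0 < c < \varepsilon$.
\end{prop}

\begin{proof}
Put $v = w^{1/p}$ and $\frac{1}{\beta} = \frac{1}{r} - \frac{1}{p}$, so
that $\kappa - 1 = \nu/\beta$. Raised to the power $\theta$, the
condition $v^{\nu} \in S^V_{\kappa,c}$ reads
\begin{equation}
\label{eqtn:Weight}
\norm{v}_{L^{\nu}(B)} \Vert v^{-1} \Vert_{L^{\beta}(B)} \lesssim \br{e^{cR} \abs{B}}^{\theta},
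\qquad B = B_V(x,R).
\end{equation}
Let $f$ be bounded with compact support. Then $f$ is a finite sum of the
functions $f_Q = f \one_Q$, $Q \in \cQ$. With
$\eta = (\varepsilon - c)/2$, we claim that
\begin{equation}
\label{eqtn:Block}
\norm{v \, T f_Q}_{L^{\nu}(P)} \lesssim e^{-\eta D} \norm{v f_Q}_p,
\qquad P, Q \in \cQ, \quad D = d_V(x_P,x_Q).
\end{equation}
Granting this, the inclusion $\ell^p \subset \ell^{\nu}$ and Schur's test
with \eqref{eqtn:Sum} give
$$
\norm{v \, Tf}_{\nu}^p \leq \sum_P \norm{v \, Tf}_{L^{\nu}(P)}^p
\lesssim \sum_P \Big( \sum_Q e^{-\eta \, d_V(x_P,x_Q)} \norm{v f_Q}_p \Big)^p
\lesssim \norm{vf}_p^p.
$$

Consider first the part of $P$ outside $3Q$. Both $P$ and $Q$ lie in
$B_V(x_Q,D+C)$, which has measure $\lesssim (1+D)^{Nd} \abs{Q}$. By
\eqref{eqtn:Hypothesis}, H\"{o}lder's inequality and \eqref{eqtn:Weight},
\begin{align*}
\norm{v \, Tf_Q}_{L^{\nu}(P \setminus 3Q)}
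&\lesssim e^{-\varepsilon D} \abs{Q}^{-\theta} \norm{v}_{L^{\nu}(P)}
  \Vert v^{-1} \Vert_{L^{\beta}(Q)} \norm{v f_Q}_p \\
&\lesssim (1+D)^{Nd} e^{(c - \varepsilon)D} \norm{v f_Q}_p.
\end{align*}

If $P$ meets $3Q$ then $D \lesssim 1$, so it remains to show that
$\norm{v \, T_0 f_Q}_{L^{\nu}(3Q)} \lesssim \norm{v f_Q}_p$. A cube
$Q' \subset 3Q$ lies in $B_V(x_{Q'}, C\ell_{Q'}/\ell_Q)$, which has radius
$\lesssim 1$ and, by \eqref{eqtn:Volume}, measure $\lesssim \abs{Q'}$.
Hence $v^{\nu}$ satisfies the $A_{\kappa}$ condition on the subcubes of
$3Q$, uniformly in $Q$. Extend $v|_{3Q}$ to $\R^d$ by repeated reflection
in the faces of $3Q$. A cube of side at most $3\ell_Q$ folds, at most
$2^d$-to-one, into a subcube of $3Q$ of the same size. A larger cube $Q'$
is covered by $\lesssim \abs{Q'}/\abs{Q}$ reflected copies of $3Q$. The
extension of $v^{\nu}$ therefore belongs to $A_{\kappa}$, uniformly in
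$Q$. Applying the assumption on $T_0$ to the extended weight proves
\eqref{eqtn:Block}.
\end{proof}

\section{The Schr\"{o}dinger Operator}
\label{sec:Schrodinger}

We now verify \eqref{eqtn:Hypothesis} for each operator. Throughout,
$$
G_t(a) := t^{-\frac{d}{2}} e^{-\frac{a^2}{8t}}.
$$
For $a > 0$ and $\alpha < d$, scaling gives
\begin{equation}
\label{eqtn:Scaling}
\int_0^{\infty} t^{\frac{\alpha}{2} - 1} G_t(a) \, dt = C_{\alpha} a^{\alpha - d},
\qquad \sup_{t > 0} G_t(a) = C a^{-d}.
\end{equation}

\subsection{Decay of the Heat Kernel}
\label{subsec:Decay}

\begin{prop}
\label{prop:Heat}
There is an $\varepsilon > 0$, depending only on $d$ and
$[V]_{RH_{d/2}}$, such that
$$
k_t(x,y) \lesssim e^{-\varepsilon d_V(x,y)} G_t(\abs{x-y}),
\qquad t > 0, \quad x, y \in \R^d.
$$
\end{prop}

\begin{proof}
Start the Brownian motion at $x$, write $\rho = \rho(x)$ and
$B = B(x,\rho)$, and let $\tau$ be the exit time from $B(x,2\rho)$. We
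first show that, for some $\lambda \in (0,1)$ independent of $x$,
\begin{equation}
\label{eqtn:OneStep}
\E_x \, e^{-\int_0^{\tau} V(X_{\sigma}) \, d\sigma} \leq \lambda.
\end{equation}
Since $\int_B V = \rho^{d-2}$, the reverse H\"{o}lder inequality gives
$\int_B V^{d/2} \lesssim 1$. Thus
$$
\int_{B \cap \{ V > \Lambda \rho^{-2} \}} V \lesssim \Lambda^{1 - \frac{d}{2}} \rho^{d-2},
$$
and we can fix $\Lambda \simeq 1$ so that
$\tilde{V} = \min(V, \Lambda\rho^{-2})$ satisfies
$\int_B \tilde{V} \geq \frac{1}{2} \rho^{d-2}$. Put
$A = \int_0^{\tau} \tilde{V}(X_{\sigma}) \, d\sigma$. The Green function
of $B(x,2\rho)$ with pole at the centre, together with Brownian scaling,
gives constants $a, b \simeq 1$ with
\begin{gather*}
\E_x A = C_d \int_{B(x,2\rho)} \br{\abs{x-y}^{2-d} - (2\rho)^{2-d}} \tilde{V}(y) \, dy \geq a, \\
\E_x A^2 \leq \Lambda^2 \rho^{-4} \, \E_x \tau^2 \leq b.
\end{gather*}
With $\eta = \min(1,a/b)$, we obtain \eqref{eqtn:OneStep} from
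$$
\E_x e^{-A} \leq \E_x e^{-\eta A} \leq 1 - \eta a + \tfrac{1}{2} \eta^2 b \leq 1 - \tfrac{1}{2} \eta a.
$$

Now set $\tau_0 = 0$, and let $\tau_{n+1}$ be the first time after
$\tau_n$ at which $X$ leaves $B(X_{\tau_n}, 2\rho(X_{\tau_n}))$. By
\eqref{eqtn:Distance}, there is a constant $C_0$ such that each of these
balls lies, with its closure, at Agmon distance less than $C_0$ from its
centre. For $n \geq 1$, the inequality $d_V(x,X_t) \geq C_0 n$ therefore
forces $t > \tau_n$. By (C), the strong Markov property and
\eqref{eqtn:OneStep},
$$
\int_{d_V(x,z) \geq C_0 n} k_t(x,z) \, dz
\leq \E_x \, e^{-\int_0^{\tau_n} V(X_{\sigma}) \, d\sigma} \leq \lambda^n.
$$
Defining $\varepsilon$ by $\lambda = e^{-4\varepsilon C_0}$, and recalling
that $\int k_t(x,z) \, dz \leq 1$, we conclude that
$$
\int_{d_V(x,z) \geq R} k_t(x,z) \, dz \lesssim e^{-4\varepsilon R},
\qquad R \geq 0, \quad t > 0.
$$

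Finally, write $k_t(x,y) = \int k_{t/2}(x,z) k_{t/2}(y,z) \, dz$. Every
$z$ is at Agmon distance at least $\frac{1}{2} d_V(x,y)$ from $x$ or from
$y$. Use the last estimate for the corresponding factor and bound the
other by $Ct^{-d/2}$. This gives
$k_t(x,y) \lesssim t^{-d/2} e^{-2\varepsilon d_V(x,y)}$. The geometric
mean of this bound and $k_t(x,y) \leq h_t(x-y)$ is the desired one.
\end{proof}

This value of $\varepsilon$ is fixed from now on. Both theorems will be
proved for every $c \in (0,\varepsilon)$.

\subsection{The Riesz Transforms}
\label{subsec:Riesz}

Let $V \in RH_q$ with $\frac{d}{2} < q < \infty$. By (A), we may assume
that $q \neq d$. Put
$$
\delta = 2 - \frac{d}{q}, \qquad
r = \begin{cases} s', & q < d, \\ 1, & q > d. \end{cases}
$$
When $q < d$ we have $\frac{1}{r} = \frac{1}{q'} + \frac{1}{d}$, which
gives $\delta r - d = (1-d)r$. In both cases $0 < \delta r < d$.

\begin{prop}
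\label{prop:Comparison}
Let $Q \in \cQ$ and $\ell = \ell_Q$. Choose $\chi \in C_c^{\infty}(3Q)$
with $\chi = 1$ on $2Q$ and $\abs{\nabla^j \chi} \lesssim \ell^{-j}$ for
$j = 0,1,2$. If $g$ is bounded and vanishes outside $Q$, then for almost
every $z \in \R^d$,
$$
\abs{R_V^* g(z) - \chi(z) R_0^* g(z)} \lesssim
e^{-\varepsilon d_V(z,x_Q)} \, \ell^{-\delta}
\br{\int_Q \abs{g(x)}^r \abs{x-z}^{\delta r - d} \, dx}^{\frac{1}{r}}.
$$
\end{prop}

\begin{proof}
Put $W = (V + \ell^{-2}) \one_{3Q}$. Since $\ell \simeq \rho(x_Q)$, the
reverse H\"{o}lder inequality and doubling give
$\norm{W}_q \lesssim \ell^{-\delta}$.

Let $f \in C_c^{\infty}(\R^d)$. The function $U_t = e^{-tL_V} f$ is
bounded, is continuous in $t \geq 0$ with values in $L^2$, and solves
$(\partial_t - \Delta) U = -VU$ in the sense of distributions. Therefore
$$
(\partial_t - \Delta)(\chi U) = F := (\Delta\chi - \chi V) U - 2 \, \mathrm{div}(U \nabla\chi).
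$$
Both sides have compact support in space, and a spatial Fourier transform
gives Duhamel's formula
$$
\chi U_t = e^{t\Delta}(\chi f) + \int_0^t h_{t-\sigma} * F_{\sigma} \, d\sigma.
$$
We take the gradient at $x \in Q$, moving the divergence onto the
Gaussian. We have
$$
\abs{\nabla h_{\tau}(x-y)} + \abs{x-y} \abs{\nabla^2 h_{\tau}(x-y)}
\lesssim \tau^{-\frac{1}{2}} G_{\tau}(\abs{x-y}),
$$
and $\abs{x-y} \geq \ell/2$ wherever $\nabla\chi(y) \neq 0$. Hence, for
almost every $x \in Q$,
\begin{equation}
\label{eqtn:Duhamel}
\abs{\nabla U_t(x) - \nabla e^{t\Delta}(\chi f)(x)} \lesssim
\int_0^t \! \int \frac{G_{t-\sigma}(\abs{x-y})}{\sqrt{t-\sigma}} \, W(y) \abs{U_{\sigma}(y)} \, dy \, d\sigma.
\end{equation}
For $y \in 3Q$, Proposition \ref{prop:Heat} and Lemma \ref{lem:Cubes} give
$$
\abs{U_{\sigma}(y)} \lesssim \int e^{-\varepsilon d_V(z,x_Q)} G_{\sigma}(\abs{y-z}) \abs{f(z)} \, dz.
$$

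Since $\norm{\nabla \phi}_2 \leq \Vert L_V^{1/2} \phi \Vert_2$, the spectral
theorem shows that $R_V f$ is the $L^2$ limit of
$\pi^{-1/2} \int_{1/n}^n t^{-1/2} \nabla U_t \, dt$. The same formula holds
for $V = 0$. We therefore integrate \eqref{eqtn:Duhamel} against
$t^{-1/2} \, dt$ and substitute $t = \tau + \sigma$. Write
$a = \abs{x-y}$ and $b = \abs{y-z}$. Bounding $(\tau+\sigma)^{-1/2}$ by
either $\tau^{-1/2}$ or $\sigma^{-1/2}$ and using \eqref{eqtn:Scaling},
$$
\int_0^{\infty} \!\! \int_0^{\infty} \frac{G_{\tau}(a) G_{\sigma}(b)}{\sqrt{\tau + \sigma} \sqrt{\tau}} \, d\tau \, d\sigma
\lesssim \frac{a^{1-d} b^{2-d}}{\max(a,b)} \leq \frac{2 a^{1-d} b^{2-d}}{\abs{x-z}}.
$$
Consequently $\abs{R_V f(x) - R_0(\chi f)(x)} \lesssim \int K(x,z) \abs{f(z)} \, dz$
for almost every $x \in Q$, where
$$
K(x,z) = \frac{e^{-\varepsilon d_V(z,x_Q)}}{\abs{x-z}}
\int \frac{W(y) \, dy}{\abs{x-y}^{d-1} \abs{y-z}^{d-2}}.
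$$
Pair this inequality with $g$. As $f$ is arbitrary, we find that for
almost every $z$,
$$
\abs{R_V^* g(z) - \chi(z) R_0^* g(z)} \lesssim \int_Q K(x,z) \abs{g(x)} \, dx
\leq e^{-\varepsilon d_V(z,x_Q)} \norm{W}_q \norm{H_z}_{q'},
$$
where H\"{o}lder's inequality was applied in $y$ and
$$
H_z(y) = \abs{y-z}^{2-d} \int_Q \frac{\abs{g(x)}}{\abs{x-z}} \frac{dx}{\abs{x-y}^{d-1}}.
$$
It remains to prove that
\begin{equation}
\label{eqtn:SteinWeiss}
\norm{H_z}_{q'} \lesssim \br{\int_Q \abs{g(x)}^r \abs{x-z}^{\delta r - d} \, dx}^{\frac{1}{r}}.
\end{equation}

Suppose that $q < d$. The assumption $q > \frac{d}{2}$ means that
$(d-2)q' < d$, so $\abs{\, \cdot - z}^{(2-d)q'}$ lies in every Muckenhoupt
class, uniformly in $z$. Apply (B) with $\alpha = 1$, $p = r$, $\nu = q'$
and $w = \abs{\, \cdot - z}^{(2-d)r}$ to the function
$\abs{g}/\abs{\, \cdot - z}$. (This case of (B) is an inequality of Stein
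and Weiss \cite{SW}.) Since $(1-d)r = \delta r - d$, the result is
\eqref{eqtn:SteinWeiss}.

Suppose that $q > d$. Then $(d-1)q' < d < (2d-3)q'$, so the function
$y \mapsto \abs{y-z}^{2-d} \abs{x-y}^{1-d}$ belongs to $L^{q'}$. By
scaling, its norm is $C \abs{x-z}^{\delta + 1 - d}$. Minkowski's
inequality now gives \eqref{eqtn:SteinWeiss} with $r = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Riesz}, parts (i) and (ii)]
Let $g$ be bounded and vanish outside $Q \in \cQ$. For $z \in 3Q$,
Proposition \ref{prop:Comparison} and a summation over dyadic annuli about
$z$, which converges because $\delta r > 0$, give
$$
\abs{R_V^* g(z)} \lesssim T_0 g(z) := \abs{R_0^* g(z)} + M(\abs{g}^r)(z)^{\frac{1}{r}}.
$$
For $z \notin 3Q$ we have $\chi(z) = 0$, and $\abs{x-z} \geq \ell_Q$ for
all $x \in Q$. Since $\delta r < d$, the same proposition gives
$$
\abs{R_V^* g(z)} \lesssim e^{-\varepsilon d_V(z,x_Q)} \abs{Q}^{-\frac{1}{r}} \norm{g}_r.
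$$
By (B), $T_0$ is bounded on $L^p(w)$ for $r < p < \infty$ and
$w \in A_{p/r} \subset A_p$. Proposition \ref{prop:Transfer}, with
$\nu = p$, $\theta = 1/r$ and $\kappa = p/r$, shows that $R_V^*$ is
bounded on $L^p(w)$ for $w \in S^V_{p/r,c}$. These are the two assertions
about $R_V^*$.

By duality, $R_V$ is bounded on $L^p(w)$ when $R_V^*$ is bounded on
$L^{p'}(w^{-1/(p-1)})$. This completes (ii). It also completes (i),
because $w \in S^V_{p,c}$ if and only if $w^{-1/(p-1)} \in S^V_{p',c}$.
\end{proof}

\subsection{The Riesz Potentials}
\label{subsec:Potentials}

\begin{proof}[Proof of Theorem \ref{thm:Riesz}, part (iii)]
The kernel of $I_V^{\alpha}$ is
$$
\frac{1}{\Gamma(\alpha/2)} \int_0^{\infty} t^{\frac{\alpha}{2} - 1} k_t(x,y) \, dt
\lesssim e^{-\varepsilon d_V(x,y)} \abs{x-y}^{\alpha - d},
$$
by Proposition \ref{prop:Heat} and \eqref{eqtn:Scaling}. Hence
\eqref{eqtn:Hypothesis} holds with $T_0 f = I_0^{\alpha} \abs{f}$, $r = 1$
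and $\theta = 1 - \frac{\alpha}{d}$. Here $\kappa = 1 + \nu/p'$, so (B)
and Proposition \ref{prop:Transfer} give the result. The argument is
valid for all $0 < \alpha < d$.
\end{proof}

\subsection{The Heat Maximal Operator}
\label{subsec:Maximal}

\begin{proof}[Proof of Theorem \ref{thm:Heat}]
We have $T_V^* f \leq T_0^* f \lesssim Mf$. Proposition \ref{prop:Heat}
and \eqref{eqtn:Scaling} also give
$\sup_t k_t(x,y) \lesssim e^{-\varepsilon d_V(x,y)} \abs{x-y}^{-d}$. Apply
Proposition \ref{prop:Transfer} with $T_0 = M$, $r = \theta = 1$ and
$\nu = \kappa = p$.
\end{proof}

\begin{rmk}
\label{rmk:H}
The class $H^{V,m}_{p,c'}$ of \cite{Bailey} is defined as in Definition
\ref{def:S}, but with Euclidean balls $B(x,R)$ and with
$\exp(c'(1 + R/\rho(x))^m)$ in place of $e^{cR}$. By
\eqref{eqtn:Distance},
$$
B\big(x, C^{-1} \min(R,1) \rho(x)\big) \subset B_V(x,R) \subset B\big(x, C R (1+R)^{N-1} \rho(x)\big).
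$$
For $w \in H^{V,m}_{p,c'}$, the left side in Definition \ref{def:S} is
therefore bounded by a multiple of
$(1+R)^{Nd} \exp(C'(1+R)^{Nm}) \abs{B_V(x,R)}$. If $m < 1/N$, it follows
that $H^{V,m}_{p,c'} \subset S^V_{p,c}$ for all $c, c' > 0$, as was
observed in \cite{Bailey}. Thus Theorem \ref{thm:Heat} contains
\cite[Thm.~1.2]{Bailey}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} P.~Auscher and B.~Ben Ali, \emph{Maximal inequalities and
Riesz transform estimates on $L^p$ spaces for Schr\"{o}dinger operators
with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{Bailey} J.~Bailey, \emph{Weights of exponential growth and decay
for Schr\"{o}dinger-type operators}, J. Funct. Anal. 281 (2021);
arXiv:2002.01026.

\bibitem{BHS} B.~Bongioanni, E.~Harboure and O.~Salinas, \emph{Classes of
weights related to Schr\"{o}dinger operators}, J. Math. Anal. Appl. 373
(2011), 563--579.

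\bibitem{Carmona} R.~Carmona, \emph{Pointwise bounds for Schr\"{o}dinger
eigenstates}, Comm. Math. Phys. 62 (1978), 97--106.

\bibitem{CS} R.~Carmona and B.~Simon, \emph{Pointwise bounds on
eigenfunctions and wave packets in $N$-body quantum systems. V}, Comm.
Math. Phys. 80 (1981), 59--98.

\bibitem{CF} R.~Coifman and C.~Fefferman, \emph{Weighted norm
inequalities for maximal functions and singular integrals}, Studia Math.
51 (1974), 241--250.

\bibitem{DLT} E.~Dalmasso, G.~R.~Lezama and M.~Toschi, \emph{Weighted
estimates for Schr\"{o}dinger--Calder\'{o}n--Zygmund operators with
exponential decay}, arXiv:2412.08566.

\bibitem{DP} J.~Dziuba\'{n}ski and M.~Preisner, \emph{On Riesz transforms
characterization of $H^1$ spaces associated with some Schr\"{o}dinger
operators}, arXiv:1006.5189.

\bibitem{DZ} J.~Dziuba\'{n}ski and J.~Zienkiewicz, \emph{Hardy space $H^1$
associated to Schr\"{o}dinger operator with potential satisfying reverse
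H\"{o}lder inequality}, Rev. Mat. Iberoamericana 15 (1999), 279--296.

\bibitem{Gehring} F.~W.~Gehring, \emph{The $L^p$-integrability of the
partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973),
265--277.

\bibitem{HYYZ} T.~Hyt\"{o}nen, D.~Yang, W.~Yuan and M.~Zhang, \emph{Local
matrix Muckenhoupt weights and quantitative weighted inequalities
achieving global best known exponents}, arXiv:2609.19597.

\bibitem{MW} B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm
inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192
(1974), 261--274.

\bibitem{Rychkov} V.~S.~Rychkov, \emph{Littlewood--Paley theory and
function spaces with $A_p^{loc}$ weights}, Math. Nachr. 224 (2001),
145--180.

\bibitem{Shen95} Z.~Shen, \emph{$L^p$ estimates for Schr\"{o}dinger
operators with certain potentials}, Ann. Inst. Fourier 45 (1995),
513--546.

\bibitem{Shen99} Z.~Shen, \emph{On fundamental solutions of generalized
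Schr\"{o}dinger operators}, J. Funct. Anal. 167 (1999), 521--564.

\bibitem{Simon} B.~Simon, \emph{Functional Integration and Quantum
Physics}, Academic Press, 1979.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable
Methods, Orthogonality, and Oscillatory Integrals}, Princeton University
Press, 1993.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Fractional integrals on
$n$-dimensional Euclidean space}, J. Math. Mech. 7 (1958), 503--514.

\bibitem{Steinerberger} S.~Steinerberger, \emph{Effective bounds for the
decay of Schr\"{o}dinger eigenfunctions and Agmon bubbles},
arXiv:2110.01163.

\bibitem{WY} L.~Wu and L.~Yan, \emph{Heat kernels, upper bounds and Hardy
spaces associated to the generalized Schr\"{o}dinger operators}, J. Funct.
Anal. 270 (2016), 3709--3749.

\end{thebibliography}

\end{document}
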